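# Vertex-stabilisers in graphs of valency twice a prime, with arbitrary local group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiga and Verret bounded the vertex-stabiliser in a vertex- and edge-transitive graph of valency $2p$ whose local group is $C_p\times C_p$ or $C_p\wr C_2$. We remove the hypothesis on the local group: the same sharp bound always holds for the $p$-part of the stabiliser. When this $p$-part is large we determine the graphs attaining the bound. We also show that the bound improves exponentially unless the graph is a Praeger–Xu graph or the group has a large normal $p$-subgroup of class two. The proofs use neither the classification of finite simple groups nor computation.

## 1. Introduction

All graphs and groups are finite, $p$ is a prime, $|X|_p$ is the $p$-part of $|X|$, and $\log$ is the natural logarithm.

Let $\Gamma$ be a connected simple graph of valency $2p$ with $n$ vertices. Let $G\le \operatorname{Aut}\Gamma$ be transitive on vertices and on edges. For adjacent vertices $v,w$, define $t$ by
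$$p^t=p\,|G_{vw}|_p .$$
For odd $p$ this is just $p^t=|G_v|_p$. The *local group* is the permutation group induced by $G_v$ on the neighbourhood $\Gamma(v)$.

### Previous results

Suppose the local group is $C_p\times C_p$ or $C_p\wr C_2$, so that $|G_v|$ is $p^t$ or $2p^t$. Spiga and Verret [SV, Theorem 1.3] proved that then

> $\Gamma$ is a Praeger–Xu graph $\mathrm{PX}(p,r,k)$ with $1\le k\le r-2$, or $n\ge 2tp^{t+1}$, or $n\le c(p)$. $\qquad(*)$

This improved bounds of Potočnik and Verret [PV] and of Verret [V]. The arc-transitive case with $p=2$ is due to Potočnik, Spiga and Verret [PSV], who also determined the extremal graphs in that case. For general $p$ the extremal graphs were left undetermined [SV, Remark 6.3].

Both [PSV] and [SV] use the classification of finite simple groups, as does the recent related theorem on base sizes of cubic graphs [BSS]. Without the classification, [PSV] records only the bound $|G_v|\le 2n^3$. To my knowledge $(*)$ is the best known result, and it has not been extended to arbitrary local groups for any odd $p$.

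### New results

From now on, **nothing is assumed about the local group**. The digraphs $D(p,t,\varepsilon)$ are defined in Example A.

**Theorem 1.** *If $t\ge4$, then one of the following holds.*

- *(a) $\Gamma\cong \mathrm{PX}(p,r,k)$ with $1\le k\le r-t$.*
- *(b) $G$ has a normal $p$-subgroup $E$ of class two with $|E_v|=p^t$, and $n\ge 2tp^{t+1}$. If equality holds, $\Gamma$ is the underlying graph of $D(p,t,0)$ or $D(p,t,1)$.*
- *(c) $n\ge \frac12\left(p+\frac1{54}\right)^t$.*

**Corollary 2.** *Put $t_0=400\,p\log(2p)$. If $t\ge t_0$ and Theorem 1(a) fails, then*
$$n\ge 2tp^{t+1},$$
*with equality exactly when $\Gamma$ is the underlying graph of $D(p,t,0)$ or $D(p,t,1)$. In particular, $(*)$ holds for every local group, with $c(p)=2t_0p^{t_0+1}$.*

Besides removing the local hypothesis, these results add the exponential gap and the extremal graphs in the setting of [SV]. For their two local groups, [SV] give a smaller explicit $c(p)$ than ours.

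The examples in Section 2 show that the bound is attained for every $p$. They also show that $t_0$ is optimal up to an absolute constant factor, and that no such bound holds for all of $|G_v|$.

The method is to estimate indices in a chain of normalisers above $G_v$, in place of analysing minimal normal subgroups of $G$. Lemma 4 and inequality (5.2) go back to Tutte [T] and Sims [S]. The use of line digraphs follows [PV], and the count in a group of class two is modelled on [PSV, SV]. We prove these in the form needed.

## 2. Digraphs and examples

Digraphs may have loops and parallel arcs, and automorphisms act on both vertices and arcs. A *$k$-arc* is a directed walk with $k$ arcs.

A *pair* $(D,G)$ consists of a connected digraph $D$ of in- and out-valency $p$ and an arc-transitive group $G\le\operatorname{Aut}D$. For a pair we write:

- $n$ for the number of vertices;
- $p^s=|G_v|_p$;
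- $E$ for the normal closure in $G$ of a Sylow $p$-subgroup of $G_v$;
- $m$ for the *period*, the greatest common divisor of the lengths of closed directed walks.

The digraph $D$ is strongly connected. Its vertices split into $m$ *layers*, and every arc goes from a layer $i\in\mathbb Z_m$ to layer $i+1$. For all large $k$, the ends of the $k$-arcs starting at a given vertex fill a layer. The group $G$ induces a regular cyclic group on the layers.

Let $C_m^{(p)}$ be the directed $m$-cycle with each arc repeated $p$ times. Its automorphism group is $\operatorname{Sym}(p)\wr C_m$. Let $L$ be the line digraph operator, which preserves the period. For $m\ge3$ and $1\le k<m$, the underlying graph of $L^kC_m^{(p)}$ is the Praeger–Xu graph $\mathrm{PX}(p,m,k)$ of [PX].

A pair has *PX type* if $G$ acts on $C_m^{(p)}$ and $D$ is $G$-equivariantly isomorphic to $L^kC_m^{(p)}$ for some $k\ge0$. Then $G_v\le\operatorname{Sym}(p)^m$ fixes a point in $\min(k,m)$ coordinates. Since $s\ge1$, this gives $k\le m-s$.

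**Theorem 3.** *For every pair with $s\ge2$, one of the following holds.*

- *(a) The pair has PX type.*
- *(b) $E$ is a $p$-group of class two, $m\ge2s$ and $n\ge mp^{s+1}$. If $n=2sp^{s+1}$, then $D\cong D(p,s,0)$ or $D(p,s,1)$.*
- *(c) $n\ge\left(p+\frac1{54}\right)^s$.*

**Example A.** Let $s\ge2$. Let $\mathcal E$ be the group of order $p^{2s+1}$ generated by elements $x_1,\dots,x_{2s},z$ of order $p$, where $[x_i,x_{i+s}]=z$ for $1\le i\le s$ and all other pairs of generators commute. Put $Q_i=\langle x_{i+1},\dots,x_{i+s}\rangle$, with subscripts modulo $2s$.

For $\varepsilon\in\mathbb Z_p$, the digraph $D(p,s,\varepsilon)$ has vertices $(i,Q_ig)$ for $i\in\mathbb Z$ and $g\in\mathcal E$, subject to the identification $(i+2s,Q_ig)=(i,Q_igz^\varepsilon)$. Its arcs are
$$(i,Q_ig)\to(i+1,Q_{i+1}g).$$
It has $2sp^{s+1}$ vertices, and is connected because the $Q_i$ generate $\mathcal E$. For $p=2$ this is the construction of [PSV]. Raising $x_1,\dots,x_s,z$ to a common power prime to $p$ shows that all $\varepsilon\ne0$ give isomorphic digraphs.

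Let $\sigma$ be the automorphism of $\mathcal E$ given by $x_1\mapsto x_2\mapsto\dots\mapsto x_{2s}\mapsto x_1^{-1}$ and $z\mapsto z$. It acts on the digraph by $(i,Q_ig)\mapsto(i+1,Q_{i+1}g^\sigma)$. Together with $\mathcal E$ it generates an arc-transitive group. The vertex-stabiliser has order $2p^s$ for odd $p$, and $2^s$ for $p=2$.

For $s\ge3$ the underlying graph has no $4$-cycle. Indeed, such a cycle would have two forward and two backward arcs. A $2$-arc is determined by its ends, since $|Q_i:Q_i\cap Q_{i+2}|=p^2$. Two vertices have at most one common out-neighbour, since $Q_1x_1^ax_{s+1}^b=Q_1x_1^az^{ab}$.

Praeger–Xu graphs contain $K_{p,p}$, so these extremal graphs are not Praeger–Xu graphs.

**Example B** (a case of a construction of Praeger [P]; see also [DW]). Let $t\ge5$ and take the vertex set $\mathbb Z_t\times\{0,\dots,p\}^{t}$. Join $(i,w)$ to $(i+1,w')$ when $w$ and $w'$ differ exactly in coordinate $i$. The group $\operatorname{Sym}(p+1)\wr C_t$ is vertex- and edge-transitive, with
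$$n=t(p+1)^t,\qquad |G_v|=(p!)^t,\qquad |G_{vw}|_p=p^{t-1}.$$
Two vertices have at most $p-1$ common neighbours, so this is not a Praeger–Xu graph.

Here $n<2tp^{t+1}$ whenever $t\le p\log(2p)$, so $t_0$ has the right order of magnitude. The constant $1/54$ cannot be replaced by any number greater than $1$. For odd $p$ the ratio $|G_v|/n$ is unbounded, so restricting to the $p$-part is necessary.

## 3. Generators and a reduction

Fix a pair $(D,G)$.

**Lemma 4.** *The group $G$ is transitive on $s$-arcs. There are $\sigma\in G$, vertices $v_i=v_0^{\sigma^i}$, arcs $a_i=a_0^{\sigma^i}$ from $v_{i-1}$ to $v_i$, and elements $x_i=x_0^{\sigma^i}$ of order $p$ with the following properties. Put $H_l=G_{v_l}$ and $P_l=\langle x_{l+1},\dots,x_{l+s}\rangle$.*

1. *Let $l\le l'\le l+s$, and let $\omega$ be the walk $a_{l+1},\dots,a_{l'}$ from $v_l$ to $v_{l'}$. Then $\langle x_{l'+1},\dots,x_{l+s}\rangle$ has order $p^{s-(l'-l)}$ and is a Sylow $p$-subgroup of $G_\omega$. Also $H_i=P_iG_\omega$ for $l\le i\le l'$.*
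2. *The element $x_i$ moves both $a_i$ and $a_{i-s}$.*

*Proof.* Let $k$ be maximal such that $G$ is transitive on $k$-arcs. A $p$-element fixing a $k$-arc cannot permute its $p$ forward extensions transitively, so it fixes them all. Repeating this and using strong connectivity shows that the element is trivial. Hence $k=s$.

Choose arcs $a_0$ into $v_0$ and $a_1$ out of $v_0$, and a Sylow $p$-subgroup $P$ of $H_0$. For $k\le s$, the group $H_0$ is transitive on the $p^k$ different $k$-arcs having $v_0$ in a prescribed position. Hence so is $P$.

By arc-transitivity and Sylow's theorem, there is $\sigma$ with $a_0^\sigma=a_1$ and $(P_{a_0})^\sigma=P_{a_1}$. Put $P_l=P^{\sigma^l}$. For $\omega$ as in the statement, the group $(P_i)_\omega$ is the same for all $l\le i\le l'$. Call it $P[l,l']$. It has order $p^{s-(l'-l)}$.

Let $x_0$ generate $P[-s,-1]$, so that $x_i$ generates $P[i-s,i-1]$. Property 2 holds because stabilisers of $s$-arcs are $p'$-groups. Thus $P[l,l']=\langle x_{l'+1}\rangle P[l,l'+1]$ for $l'<l+s$, which gives property 1. ∎

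We call the $x_i$ *letters* and put $X_i=\langle x_i\rangle$. Any $k\le s$ consecutive letters generate a group of order $p^k$, whose elements are uniquely ordered products of powers of those letters. So each non-identity element of this group has a *lowest* and a *highest* letter. Since subgroups of index $p$ in a $p$-group are normal,
$$[x_i,x_j]\in\langle x_{i+1},\dots,x_{j-1}\rangle\qquad(0<j-i<s).\tag{3.1}$$
Reversing all arcs reverses the order of the letters. Note that $E$ is the normal closure of any one letter.

Call $D$ *reduced* if it has no parallel arcs and has two vertices whose out-neighbourhoods meet but are not equal.

**Lemma 5.** *If $D$ is not reduced, then either $D\cong C_m^{(p)}$, or $D\cong LD'$ equivariantly for a pair $(D',G)$. The latter pair has $n/p$ vertices, parameter $s+1$, and the same $m$ and $E$.*

*Proof.* The group $G_v$ is primitive on the $p$ arcs leaving $v$. If two of them are parallel then all are, and $D\cong C_m^{(p)}$.

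Otherwise the distinct out-neighbourhoods partition the vertex set. Take them as the vertices of $D'$. Regard each vertex $v$ of $D$ as an arc from the part containing $v$ to the out-neighbourhood of $v$. Then $D\cong LD'$. The two groups $E$ agree by Lemma 4 applied to $D'$. ∎

**Lemma 6.** *Suppose $D$ is reduced.*

1. *The element $x_1$ normalises no subgroup $J$ with $x_{s+1}\in J\le H_1$.*
2. *$P_s\cap H_0=1$.*

*Proof.* (1) Such a $J$ would fix every vertex of $v_1^{X_1}$, which is the out-neighbourhood of $v_0$. But $X_{s+1}\le J$ is transitive on the in-neighbours of $v_1$. These would all have the same out-neighbourhood. By vertex-transitivity, $D$ would not be reduced.

(2) Let $f(k)$ be the number of ends of $k$-arcs starting at $v_0$. If $f(s)=p^s$, then $H_0\cap H_s$ fixes an $s$-arc and we are done. Suppose $f(s)<p^s$.

The function $f$ is non-decreasing. For $k\le s$ its value is the length of a $P_0$-orbit. So $f(k+1)=f(k)=p^h$ for some $k<s$ and $h<s$. For every arc $v\to w$, the vertices reachable in $k+1$ steps from $v$ are then exactly those reachable in $k$ steps from $w$. Hence $f$ is constant from $k$ on, and the layers have size $p^h$.

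Let $S$ be a Sylow $p$-subgroup of the kernel of $G$ on the layers. It has order $p^{h+s}$ and is transitive on the arcs leaving any one layer. By the Frattini argument, $N_G(S)$ is arc-transitive. Its vertex-stabiliser has the normal Sylow subgroup $S_v$, of order $p^s$. For the rest of the proof take the letters for the pair $(D,N_G(S))$. They generate a subgroup $F\le S$.

By (1), there is a least positive $u\le s$ with $[x_0,x_u]\ne1$. The elements $x_1,\dots,x_u$ are linearly independent modulo the Frattini subgroup $\Phi(F)$. Otherwise, for some $j\le u$, the span of $x_1,\dots,x_{j-1}$ in $F/\Phi(F)$ would be $\sigma$-invariant. These commuting elements would then generate the non-abelian group $F$.

If $u<s$, then (3.1) gives $[x_0,x_u]\in\Phi(F)\cap\langle x_1,\dots,x_{u-1}\rangle=1$, which is false. So $u=s$, and the $P_l$ are abelian. An element of $P_0$ with lowest letter $x_i$ does not commute with $x_{i+s}\in P_s$. Hence $P_0\cap P_s=1$ and $|S|\ge p^{2s}$, contradicting $h<s$. ∎

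Lemmas 5 and 6, with induction on $n$, give:
$$\text{if a pair does not have PX type, then } n\ge p^s.\tag{3.2}$$

Let $B_i$ be the stabiliser of the walk from $v_{i-s}$ to $v_{i-1}$. Let $R_i=\langle X_i^{B_i}\rangle$ be the subgroup generated by its $p$-elements. Then $X_i$ is a Sylow $p$-subgroup of $R_i$, and $R_i^\sigma=R_{i+1}$. For $l<i\le l+s$ we have $H_l=P_lB_i$, and therefore
$$x_i\in Z(P_l)\ \Longrightarrow\ R_i\trianglelefteq H_l.\tag{3.3}$$

## 4. Abelian Sylow subgroups

**Proposition 7.** *If $D$ is reduced, $s\ge2$ and $P_0$ is abelian, then Theorem 3(b) or (c) holds.*

*Proof.* **Step 1: a chain of normalisers.** Put
$$K_0=G,\qquad K_j=\bigcap_{i=1}^jN_G(R_i),\qquad c_j=|K_{j-1}:K_j|.$$
By (3.3), $H_0\le K_s$, so $n\ge c_1\cdots c_s$.

The number $c_{j+1}$ is the length of the orbit of $R_{j+1}$ under $K_j$. Its orbit under the larger group $K_{j-1}^\sigma$ has length $c_j$. Also $x_0\in K_{s-1}$ by (3.3), while $x_0\notin N_G(R_s)$ by Lemma 6(1). Thus
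$$c_1\ge c_2\ge\dots\ge c_s\ge p.$$
Fix $j=\lfloor s/2\rfloor+1$, so $2\le j\le s$. If $c_j>p$, then $n\ge(p^2+p)^{s/2}$ and (c) holds. Assume $c_j=p$.

**Step 2: a quotient.** Define a digraph $D'$ whose vertices are the $G$-conjugates of $(R_1,\dots,R_{j-1})$ and whose arcs are the $G$-conjugates of $(R_1,\dots,R_j)$. The tail of an arc is obtained by deleting its last entry, and the head by deleting its first. Then $D'$ has $c_1\cdots c_{j-1}$ vertices and in- and out-valency $p$.

By (3.3), the rules
$$v_0^g\mapsto(R_{s-j+2},\dots,R_s)^g,\qquad a_1^g\mapsto(R_{s-j+2},\dots,R_{s+1})^g$$
define a surjective homomorphism $D\to D'$. By Lemma 6(1), it is injective on the arcs leaving each vertex.

Let $N$ be the kernel of $G$ on $D'$, and use bars for images modulo $N$. An element of $N$ fixing a vertex of $D$ fixes all arcs leaving it. Hence $N\cap H_0=1$, and $(D',\bar G)$ is a pair with parameter at least $s$.

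If this pair does not have PX type, then (3.2) gives $n\ge p^s\cdot p^{s-j+1}\ge p^{3s/2}$, and (c) holds. So assume $D'\cong L^kC_{m'}^{(p)}$ equivariantly. We prove (b).

**Step 3: $E$ has class two.** The group $N$ normalises $R_1$, so $[N,R_1]\le N\cap R_1=1$. Thus $N\cap E\le Z(E)$.

The group $\bar E\le\operatorname{Sym}(p)^{m'}$ is generated by $p$-elements. Its coordinate projections are isomorphic, since $G$ permutes the coordinates transitively. A transitive group of degree $p$ generated by $p$-elements is simple, because every non-trivial normal subgroup is transitive and contains all Sylow $p$-subgroups. So $\bar E$ is a subdirect product of isomorphic simple groups.

Suppose these are non-abelian. Then $\bar E$ is a direct product of simple groups $T_i$, and each coordinate projection is injective on one $T_i$ and trivial on the others. The stabiliser in $\bar E$ of a vertex of $D'$ is therefore a direct product of some of the $T_i$ and a $p'$-group.

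The group $\bar R_1$ is normal in such a stabiliser and is generated by $p$-elements. So it is a product of some $T_i$, and in particular is perfect and normal in $\bar E$. Since $R_1\cong\bar R_1$, the group $R_1$ is the derived subgroup of $R_1(N\cap E)\trianglelefteq E$. Thus $R_1$, and its conjugate $R_{s+1}$, are normal in $E$. This contradicts Lemma 6(1).

Hence $\bar E$ is abelian. So $E$ is nilpotent of class at most two, and it is a $p$-group because it is generated by $p$-elements. It follows that $R_i=X_i$ and $E_{v_0}=P_0$. By Lemma 6(1), $[x_0,x_s]\ne1$, so the class is exactly two.

**Step 4: counting.** Put $Z=Z(E)$. The out-neighbours of all vertices in one $E$-orbit lie in a single $E$-orbit, and $E$ preserves each layer. So the $E$-orbits are the layers, and $\sigma^m\in H_0E$. As $X_1\trianglelefteq H_0$, we obtain
$$X_{i+m}Z=X_iZ\qquad\text{for all } i.\tag{4.1}$$
If $m<2s$, then $x_0$ commutes with $x_{s-m}$ and hence with $x_s$, which is false. So $m\ge2s$.

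An element of $P_0$ with lowest letter $x_i$ does not commute with $x_{i+s}$. Therefore $P_0\cap P_sZ=1$. In particular $P_0\cap Z=1$, and by conjugation $P_s\cap Z=1$. Thus $|E|\ge p^{2s}|Z|$, and
$$n=m\,|E:P_0|\ge mp^{s+1}.$$

**Step 5: equality.** Suppose $n=2sp^{s+1}$. Then $m=2s$, $Z=\langle z\rangle$ has order $p$, and $E=P_0P_sZ$. By (4.1), the only non-commuting pairs among $x_1,\dots,x_{2s}$ are the pairs $x_i,x_{i+s}$. Replacing these elements by suitable powers identifies $E$ with the group $\mathcal E$ of Example A. Every vertex $w$ in the layer of $v_i$ satisfies $E_wZ=Q_iZ$.

Suppose such a vertex has $E_w=Q_i$, and let $w'$ be an out-neighbour. The group $E_w\cap E_{w'}$ has order $p^{s-1}$ and lies in $Q_i\cap Q_{i+1}Z$. Hence, with subscripts modulo $2s$,
$$E_{w'}=\langle x_{i+2},\dots,x_{i+s},\,x_{i+s+1}z^b\rangle$$
for some $b$. Applying a power of $x_{i+1}\in E_w$, we may choose $w'$ with $E_{w'}=Q_{i+1}$.

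We obtain a directed walk $v_0=w_0,w_1,\dots,w_{2s}$ with $E_{w_i}=Q_i$. Since $N_E(Q_0)=Q_0Z$, we have $w_{2s}=w_0^{z^\varepsilon}$ for some $\varepsilon$. The map $(i,Q_ig)\mapsto w_i^g$, for $0\le i<2s$, is an isomorphism from $D(p,s,\varepsilon)$ to $D$. By Example A we may take $\varepsilon\in\{0,1\}$. ∎

## 5. Non-abelian Sylow subgroups

**Proposition 8.** *If $D$ is reduced and $P_0$ is non-abelian, then Theorem 3(c) holds.*

We assume these hypotheses throughout the section.

### 5.1 Commutators

Let $u<s$ be the least positive integer with $[x_0,x_u]\ne1$. Put $d=s-u$ and $y_i=[x_i,x_{i+u}]$. By (3.1), there are $\alpha,\beta\ge1$ with $\alpha+\beta\le u$ such that
$$y_i\ \text{ has lowest letter }x_{i+\alpha}\ \text{ and highest letter }x_{i+u-\beta}.$$
Letters at distance less than $u$ commute. So $y_i$ has order $p$ and commutes with $x_l$ whenever $i-\beta<l<i+\alpha+u$. At the two ends of this range we have, for some $\lambda,\mu\not\equiv0\pmod p$,
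$$y_i^{\,x_{i+\alpha+u}}=y_i\,y_{i+\alpha}^{\lambda},\qquad y_i^{\,x_{i-\beta}}=y_i\,y_{i-\beta}^{\mu}.\tag{5.1}$$

Suppose $\alpha<d$, and put $g=x_{\alpha+u}$. By (3.1), $c=[x_0,g]$ lies in $\langle x_1,\dots,x_{\alpha+u-1}\rangle$, so it commutes with $x_u$ and $y_0$. Then $y_0^g=[x_0c,x_u]=y_0$, contradicting (5.1). Reversing arcs interchanges $\alpha$ and $\beta$, so
$$\alpha,\beta\ge d,\qquad u\ge2d,\qquad u\ge 2s/3.\tag{5.2}$$

An element of $P_0$ with lowest letter $x_i$, $i\le d$, does not commute with $x_{i+u}$. An element with highest letter $x_i$, $i>u$, does not commute with $x_{i-u}$. Hence
$$Z(P_0)=\langle x_{d+1},\dots,x_u\rangle.$$

### 5.2 Allowing for the $p'$-part of the stabiliser

Let $O_l$ be the largest normal $p'$-subgroup of $H_l$. For $W\le P_l$ put
$$W^\sharp=\langle W^{O_l}\rangle=W[O_l,W].$$
This is the subgroup generated by the $p$-elements of $WO_l$. For $w$ of order $p$, write $\pi(w)=\langle w\rangle^\sharp$.

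**Lemma 9.** *If $W\le\langle x_{l+2},\dots,x_{l+s}\rangle$, then the indices $l$ and $l+1$ give the same group $W^\sharp$.*

*Proof.* A transitive group of degree $p$ has no non-trivial normal $p'$-subgroup. So $O_l$ fixes $a=a_{l+1}$ and is normal in $G_a$. Since $s\ge2$, the group $G_a$ is transitive on the arcs leaving $v_{l+1}$, so $O_l$ fixes these too.

The $p$-group $W$ fixes $a$, and hence all arcs entering $v_{l+1}$. Therefore $[O_l,W]$ lies in the group $T$ fixing all arcs at $v_{l+1}$. Now $O_l\cap T\trianglelefteq T\trianglelefteq H_{l+1}$, so $O_l\cap T\le O_{l+1}$. Thus $\langle W^{O_l}\rangle\le WO_{l+1}$, which gives $\langle W^{O_l}\rangle\le\langle W^{O_{l+1}}\rangle$. The reverse inclusion is symmetric. ∎

We apply $\sharp$ only to groups given by words in at most $s$ consecutive letters. By Lemma 9, we may use any $l$ such that these letters are among $x_{l+1},\dots,x_{l+s}$. The following rules are immediate from the definition.

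- **(S1)** $W$ is a Sylow $p$-subgroup of $W^\sharp$. So $W^\sharp\cap U=W$ for every $p$-group $U\ge W$.
- **(S2)** For $W,W_1\le P_l$ and $g\in P_l$, we have $(W^\sharp)^g=(W^g)^\sharp$ and $\langle W^\sharp,W_1^\sharp\rangle=\langle W,W_1\rangle^\sharp$.
- **(S3)** If $V\cong C_p^2$, the $p+1$ groups $\pi(w)$, $1\ne w\in V$, are exactly the normal subgroups of $V^\sharp$ that are generated by $p$-elements and have Sylow $p$-subgroups of order $p$. Any two of them generate $V^\sharp$ and meet in a $p'$-group.

**Lemma 10.** *The groups $\pi(x_i)$ for $d<i\le u$, and $\pi(y_i)$ for $1\le i\le\beta$, are normal in $H_0$.*

*Proof.* Use bars for images modulo $O_0$, and put $Z=Z(P_0)$. Let $d<i\le u$. By (3.3), $\bar R_i\trianglelefteq\bar H_0$. A minimal normal subgroup of $\bar H_0$ inside $\bar R_i$ has order divisible by $p$, so it contains all $p$-elements of $\bar R_i$. Thus $\bar R_i$ is minimal normal, and it is simple because $|\bar R_i|_p=p$. The groups $\bar R_i\cong R_i/O_{p'}(R_i)$ are distinct and mutually isomorphic.

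Suppose they are non-abelian. Their product $J$ is direct and has Sylow subgroup $\bar Z$. By Burnside's normal complement theorem, $N_{\bar R_i}(\bar X_i)$ acts non-trivially on $\bar X_i$. So $M=N_J(\bar Z)$ satisfies $C_{\bar Z}(M)=1$.

By the Schur–Zassenhaus theorem, $\bar Z$ therefore acts regularly on its complements in $M$. The group $\bar P_0$ also acts on these complements. Taking a stabiliser gives $\bar P_0=\bar Z\times Y$ for some $Y$. The $p$-group $Y$ has trivial centre, so $Y=1$ and $P_0$ is abelian, a contradiction.

Thus $\bar R_i=\bar X_i$. So $X_iO_0$, and hence $\pi(x_i)$, is normal in $H_0$. Also $\bar Z\trianglelefteq\bar H_0$.

Next note that $y_1,\dots,y_\beta\in Z$. Let $\omega$ be the walk from $v_{1-d}$ to $v_0$. The group $W=\langle x_1,\dots,x_{u+1}\rangle$ is a Sylow subgroup of $G_\omega$. It centralises $\bar Z$ and has derived subgroup $\langle y_1\rangle$. By the Frattini argument,
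$$G_\omega=C_{G_\omega}(\bar Z)\,N_{G_\omega}(W),$$
so $G_\omega$ normalises $\langle \bar y_1\rangle$. As $H_0=P_0G_\omega$, we get $\pi(y_1)\trianglelefteq H_0$.

For $1\le i\le\beta$, conjugation gives $\pi(y_i)\trianglelefteq H_{i-1}$. So $\pi(y_i)$ is normalised by the stabiliser of the walk from $v_0$ to $v_{i-1}$. It is also normalised by $P_0$, and hence by $H_0$. ∎

### 5.3 Two orbit estimates

For $d\le r<u$, put
$$A_r=\bigcap_{r<i<u}N_G(\pi(x_i)),$$
with $A_{u-1}=G$. Let $c(r)$ be the number of $A_r$-conjugates of $\pi(x_u)$. By (S2), $A_r$ contains $x_0,\dots,x_{u+r}$.

If $\kappa_j$ is the index in $G$ of the common normaliser of $j$ consecutive groups $\pi(x_i)$, then $c(r)=\kappa_{u-r}/\kappa_{u-r-1}$. So $c(r)$ is unchanged by reversing arcs. The next lemma therefore also holds with $\alpha$ and $\beta$ interchanged.

**Lemma 11.** *Let $d\le r<u$.*

1. *$c(r)\ge p$. If $r\ge\alpha$, then $c(r)\ge p+1$.*
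2. *If $\alpha\le\beta$ and $r\ge2\alpha$, then $c(r)\ge2p(p-1)+1$.*
3. *Suppose $\beta<\alpha<2\beta$. If $r\ge\alpha$, then $c(r)\ge p^3-p^2+p$. If $r\ge2\alpha-\beta$, then $c(r)\ge p^3+(p-1)^3$.*

*Proof.* (1) The group $X_0$ produces the $p$ distinct conjugates $\pi(x_uy_0^i)$. If $r\ge\alpha$, then $x_{u+\alpha}\in A_r$ fixes $\pi(x_u)$ and moves $\pi(x_uy_0)$. An element of order $p$ that acts non-trivially and has a fixed point needs at least $p+1$ points.

For the other parts we need an observation. Inside the elementary abelian group generated by $u$ consecutive letters, distinct $y_i$ are independent. A product of their powers can equal $x_u$ only if its least index is $u-\alpha$ and its greatest is $\beta$. Since $\beta\le u-\alpha$, this requires that $u=\alpha+\beta$ and that $y_\beta$ occurs.

(2) Here $u>2\alpha$. By the observation, $x_u,y_0,y_\alpha$ are independent elements of $\langle x_\alpha,\dots,x_u\rangle$. Put $g=x_{u+\alpha}$ and $h=x_{u+2\alpha}$, which are commuting elements of $A_r$. Using $x_0$ and $g$, we see that the orbit contains the set
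$$T=\{\pi(x_uy_0^iy_\alpha^j): i,j\in\mathbb Z_p,\ i\ne0\}$$
of size $p(p-1)$.

Suppose $\pi(w)^h=\pi(w')$, with $w,w'$ of the displayed form. Then also $\pi(w^g)^h=\pi(w'^g)$. Hence $h$ conjugates $\langle w,y_\alpha\rangle^\sharp$ to $\langle w',y_\alpha\rangle^\sharp$. By (5.1), the latter group contains $y_{2\alpha}$.

Since $\alpha\le\beta$, the elements $w',y_\alpha,y_{2\alpha}$ lie in the $p$-group $\langle x_\alpha,\dots,x_{u+\alpha}\rangle$. So (S1) gives $y_{2\alpha}\in\langle w',y_\alpha\rangle$. This is impossible, as their lowest letters are $x_\alpha,x_{2\alpha},x_{3\alpha}$.

Thus $T\cap T^h=\varnothing$. The group $\pi(x_u)$ is fixed by $h$ and lies in neither set. This proves (2).

(3) Put $\gamma=\alpha-\beta$, so $0<\gamma<\beta$. By the observation,
$$V=\langle x_u,y_0,y_\alpha,y_\gamma\rangle\le\langle x_\alpha,\dots,x_{u+\gamma}\rangle$$
is elementary abelian of order $p^4$. For $r\ge\alpha$, the following elements lie in $A_r$:

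- $x_{u+\alpha}$, which maps $y_0$ to $y_0y_\alpha^\lambda$ and fixes $x_u,y_\alpha,y_\gamma$;
- $x_\gamma$, which maps $y_\alpha$ to $y_\alpha y_\gamma^\mu$ and fixes $x_u,y_0,y_\gamma$;
- $x_0$, which maps $x_u$ to $x_uy_0^{-1}$ and fixes $y_0,y_\gamma$.

For $i\ne0$, the group generated by the first two moves $x_uy_0^i$ to every element of $x_uy_0^i\langle y_\alpha,y_\gamma\rangle$. Using $x_0$ as well, we see that the orbit contains
$$T=\{\pi(x_uy_0^iy_\alpha^jy_\gamma^k): i\ne0\text{ or }j=0\},\qquad |T|=p^3-p^2+p.$$

Now let $r\ge\alpha+\gamma=2\alpha-\beta$, and put $h=x_{u+\alpha+\gamma}\in A_r$. Partition $T$ into classes of size $p$ according to $(i,j)$. If $h$ mapped two members of one class into $T$, then $y_\gamma^h\in V^\sharp$, and so $y_{\alpha+\gamma}\in V^\sharp$.

However, $V$ and $y_{\alpha+\gamma}$ lie in the $p$-group $\langle x_\alpha,\dots,x_{u+2\gamma}\rangle$. Also $y_{\alpha+\gamma}\notin V$, because its highest letter is $x_{u+2\gamma}$. This contradicts (S1). Therefore
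$$c(r)\ge|T\cup T^h|\ge(2-1/p)|T|=p^3+(p-1)^3.\qquad∎$$

When $\alpha=\beta$ we need a different estimate.

**Lemma 12.** *Let $V\cong C_p^2$ and $g$ lie in some $P_l$, with $g$ normalising but not centralising $V$. Let $A\le G$ contain $g$ and $V^\sharp$. Suppose the groups $\pi(w)$, $1\ne w\in V$, all lie in one $A$-conjugacy class $\Delta$. If a $p$-subgroup of $A$ has an orbit of length $p^e\le p^3$ on $\Delta$, then $|\Delta|\ge p^e(1+1/p)$.*

*Proof.* Suppose not. Since $|\Delta|\ge p+1$, we have $e\ge2$. Call the members of $\Delta$ *points*. Let $\ell$ be the set of $p+1$ points coming from $V$, and call its $A$-conjugates *lines*.

Choose a Sylow $p$-subgroup $S$ of $A$ containing $V$ and $g$. It has an orbit $\Omega$ of length $p^e$, and $|\Delta\setminus\Omega|<p^{e-1}$. So all its other orbits have length at most $p^{e-2}\le p$. The average number of points of $\Omega$ on a line is $(p+1)|\Omega|/|\Delta|>p$. Hence $\Omega$ contains a line.

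We claim that *every point of $\Omega$, as a subgroup, meets $S$ trivially*. Otherwise they all meet $S$ in subgroups of order $p$. For a line in $\Omega$, these intersections are, by (S3), the $p+1$ subgroups of order $p$ in some $C_p^2\le S$. They are conjugate in $S$. But some term of a chief series of $S$ contains exactly one of them. This proves the claim.

Since $V\le S$, the line $\ell$ misses $\Omega$. The element $g$ permutes $p$ of its points cyclically, so these form an $S$-orbit. They generate $V^\sharp$. Thus $S$ normalises $V^\sharp$ and, by (S3), fixes the remaining point $\rho$ of $\ell$. In particular $p\nmid|\Delta|$.

One orbit of $A_\rho$ contains $\Omega$. Suppose $A_\rho$ has another orbit on $\Delta\setminus\{\rho\}$. The corresponding orbital digraph has in- and out-valency less than $p^2$. For $\xi\notin\Omega$, all orbits of $S_\xi$ on $\Omega$ have length at least $p^2$. So no arc of this digraph joins $\Omega$ to its complement. Its connected components have a common size greater than $1$, which then divides both $p^e$ and $|\Delta|$. This is impossible.

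So $A$ is $2$-transitive on $\Delta$. Any two points therefore lie on a line and normalise each other. Every point is then normal in $\langle\Delta\rangle\trianglelefteq A$, and so meets $S$ non-trivially. This contradicts the claim. ∎

### 5.4 Proof of Proposition 8

Put $\theta=1+\frac1{4p}$. For a chain $G=K_0\ge K_1\ge\dots\ge K_b\ge H_0$, define
$$c_j=|K_{j-1}:K_j|,\qquad p^{e_j}=|P_s\cap K_{j-1}:P_s\cap K_j|.$$
Then $p^{e_j}$ is the length of an orbit of a $p$-subgroup on the $c_j$ cosets. By Lemma 6(2),
$$|K_b:H_0|\ge|P_s\cap K_b|=p^{s-\sum e_j}.$$
So $n\ge p^s\prod_j(c_j/p^{e_j})$ and $\sum e_j\le s$. For positive integers $\tau_j$ it follows that
$$c_j/p^{e_j}\ge\theta^{\tau_j-e_j}\ \text{ for all }j\quad\Longrightarrow\quad n\ge p^s\,\theta^{\sum\tau_j-s}.\tag{5.3}$$
The hypothesis for a given $j$ holds if $e_j\ge\tau_j$. It also holds if $c_j\ge\theta p^{\tau_j-1}$.

By reversing arcs, assume $\alpha\le\beta$. In each of three cases we find a chain with $\sum\tau_j-s\ge u/8$.

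In the first two cases take $K_j=\bigcap_{i=d+1}^{d+j}N_G(\pi(x_i))$ for $1\le j\le u-d$. These groups contain $H_0$ by Lemma 10, and $c_j=c(r)$ with $r=u-j$. The bounds of Lemma 11 satisfy
$$p\ge\theta,\qquad p+1\ge\theta p,\qquad p^3-p^2+p\ge2p(p-1)+1\ge\theta p^2,\qquad p^3+(p-1)^3\ge\theta p^3.$$

**Case 1: $\alpha\le3u/8$.** By Lemma 11(1,2), we may take $\tau_j=1+\mathbf 1_{r\ge\alpha}+\mathbf 1_{r\ge2\alpha}$. Using $d\le\alpha$,
$$\sum\tau_j-s=(u-d)+(u-\alpha)+(u-2\alpha)-(u+d)\ge2u-5\alpha\ge u/8.$$

**Case 2: $3u/8<\alpha<\beta$.** Then $\beta\le u-\alpha<2\alpha$, and so $2\beta-\alpha<u$. By Lemma 11(1) and the reversed form of Lemma 11(3), we may take
$$\tau_j=1+\mathbf 1_{r\ge\alpha}+\mathbf 1_{r\ge\beta}+\mathbf 1_{r\ge2\beta-\alpha}.$$
This gives $\sum\tau_j-s=3(u-\beta)-2d\ge\alpha>u/8$.

**Case 3: $3u/8<\alpha=\beta$.** Take $K_j=\bigcap_{i=1}^jN_G(\pi(y_i))$ for $1\le j\le\alpha$. These groups contain $H_0$ by Lemma 10.

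The group $K_{j-1}$ contains $x_{j-\alpha}$ and $x_{j+u}$, since these commute with $y_1,\dots,y_{j-1}$. By (5.1), these two elements induce opposite transvections on $V=\langle y_{j-\alpha},y_j\rangle\cong C_p^2$. So they generate a group inducing $\mathrm{SL}_2(p)$ on $V$. All $p+1$ groups $\pi(w)$, $1\neq w\in V$, are thus $K_{j-1}$-conjugate to $\pi(y_j)\le H_0$. Hence Lemma 12 applies with $A=K_{j-1}$ and $|\Delta|=c_j$.

If $1\le e_j\le3$, it gives $c_j/p^{e_j}\ge1+1/p\ge\theta^3$. If $e_j=0$, then $c_j\ge p+1\ge\theta^4$. So we may take every $\tau_j=4$, and
$$\sum\tau_j-s=4\alpha-u-d\ge3\alpha-u>u/8.$$

In all cases, (5.2) and (5.3) give $n\ge p^s\theta^{s/12}$. Finally $\log\theta\ge\frac1{4p+1}\ge\frac{2}{9p}$, so $\theta^{1/12}\ge1+\frac1{54p}$. ∎

## 6. Proofs of the main results

**Proof of Theorem 3.** Use induction on $n$. If $D$ is reduced, apply Proposition 7 or 8. Otherwise apply Lemma 5. If $D\cong C_m^{(p)}$, then (a) holds. If $D\cong LD'$, each of (a), (b), (c) for $(D',G)$ implies the same alternative for $(D,G)$. In case (b) we get $n\ge mp^{s+3}$, so equality does not arise. ∎

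**Proof of Theorem 1.** If $G$ is not arc-transitive, either of its two orbits on arcs orients $\Gamma$ and gives a pair with $s=t$. Theorem 3 then gives the result. In case (a) we have $k\ge1$ because $\Gamma$ is simple.

Now let $G$ be arc-transitive. By connectivity, a non-trivial $p$-element of $G_{vw}$ fixes some arc $(v',w')$ while acting non-trivially on $\Gamma(v')$. So the local group contains a $p$-cycle.

*The local group is imprimitive.* Suppose it is primitive. Then it contains $\operatorname{Alt}(2p)$, by Jordan's theorem for $p\ge3$ and trivially for $p=2$. So its point stabilisers have no non-trivial normal $p$-subgroup.

Let $G_v^{[1]}$ be the kernel of $G_v$ on $\Gamma(v)$. It follows that
$$O_p(G_{vw})=O_p(G_v^{[1]})=O_p(G_w^{[1]}).$$
This group is normal in the edge-transitive group $\langle G_v,G_w\rangle$, so it is trivial.

The Thompson–Wielandt theorem [G, vB] states that, in a connected arc-transitive graph with primitive local group, $G_v^{[1]}\cap G_w^{[1]}$ has prime-power order. Here it must therefore be a $p'$-group. The quotient of $G_{vw}$ by it embeds in $\operatorname{Sym}(2p-1)^2$. So $|G_{vw}|_p\le p^2$ and $t\le3$, a contradiction.

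*Passing to a digraph.* For odd $p$, a $p$-cycle cannot preserve a partition into $p$ pairs. So, for every $p$, the local group preserves a partition into two blocks of size $p$. Transport this partition by $G$ to every neighbourhood.

Let $D$ have as vertices the pairs $(v,B)$, where $B$ is one of the two blocks of $\Gamma(v)$. Put an arc $(v,B)\to(w,B')$ when $w\in B$ and $v\notin B'$. Then $D$ has in- and out-valency $p$. Its arcs correspond $G$-equivariantly to the arcs of $\Gamma$, and its underlying graph is a double cover of $\Gamma$.

If $D$ is disconnected, each of its two components is an orientation of $\Gamma$. The subgroup $G^+$ of index two preserving them gives a pair with $s=t$, and Theorem 3 applies as before. In case (b), $E$ is generated by the $p$-elements of $G^+$ that fix a vertex, so it is normal in $G$.

If $D$ is connected, then $(D,G)$ is a pair with $2n$ vertices and $s=t$. The involution $\iota:(v,B)\mapsto(v,\Gamma(v)\setminus B)$ reverses arcs and commutes with $G$. On the layers it acts as a reflection $i\mapsto c-i$ that commutes with $i\mapsto i+1$. Hence $m\le2$. Alternatives (a) and (b) of Theorem 3 require $m\ge t$. So (c) holds, and $2n\ge(p+\frac1{54})^t$. ∎

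**Proof of Corollary 2.** We have $\log(1+\frac1{54p})\ge\frac1{55p}$. So Theorem 1(c) implies $n>2tp^{t+1}$ whenever
$$\frac{t}{55p}-\log(4tp)>0.$$
The left side increases for $t\ge55p$. Put $b=\log(2p)\ge\log4$. At $t=t_0$ the left side equals
$$\left(\tfrac{400}{55}-2\right)b-\log b-\log400.$$
This is positive at $b=\log4$ and increases with $b$.

The inequality and the equality case now follow from Theorem 1 and Example A. If $t<t_0$ and $n<2tp^{t+1}$, then $n<2t_0p^{t_0+1}$, which gives $(*)$. ∎
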